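\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\numberwithin{equation}{section}
\newcommand{\dom}{\leq_{dom}}
\newcommand{\half}{\tfrac12}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}
\newcommand{\ov}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\cols}{cols}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Imm}{Imm}

\begin{document}
\title[Rotations inside skew diagrams]{Schur positivity of rotations inside skew diagrams and applications to extremal ribbons and Schubert classes}
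\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05E10, 14N15, 68R15}
\keywords{Christoffel word, ribbon, Schubert calculus, Schur positive, skew Schur function, Temperley--Lieb immanant}

\begin{abstract}
Rotating a suitable middle portion of a skew diagram through $180^\circ$ is shown to change its skew Schur function by a Schur positive function, up to a sign given by a lexicographic rule. In particular, any two ribbons related by such a rotation are comparable. This leads to a proof of the conjecture of McNamara and Pylyavskyy on the Schur-maximal connected skew diagrams, in a stronger form that does not assume connectedness, and of the conjecture of McNamara and van Willigenburg on minimal ribbons. It follows that in each degree at least $(k-1)(\ell-1)$, one product of two Schubert classes of $Gr(\ell,\C^{k+\ell})$ dominates all the others.
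\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

No general criterion is known for a difference of two skew Schur functions to be Schur positive. There are strong inequalities between products \cite{LPP, Speyer, LeNguyen}, but less is known about connected diagrams. King, Welsh and van Willigenburg \cite{KWW} obtained Schur positive differences by moving one box between two rows, either adjacent or separated by rows of one particular length. McNamara and van Willigenburg \cite{MvW} used this to reduce a conjecture of McNamara and Pylyavskyy, which describes the Schur-maximal connected diagrams, to ribbons whose row lengths differ by at most one. They verified it for diagrams with at most $33$ boxes, and Tom and van Willigenburg \cite{TvW} proved it for several infinite families. Here we extend the inequality of \cite{KWW} to general rotations and use the extension to prove the conjecture in full.

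The rest of this section fixes notation and states the earlier results and conjectures. Section~\ref{sec:differences} contains the main theorem, Theorem~\ref{thm:main}. It rests on Lemma~\ref{lem:match}, which expands a single skew Schur function over noncrossing matchings and shows that many of the terms vanish when the diagram is thin. In Section~\ref{sec:extremal} we find the greatest skew diagram with $N<k+\ell$ boxes in an $\ell\times k$ rectangle (Theorem~\ref{thm:max}) and the least ribbon with given row lengths (Theorem~\ref{thm:min}). Section~\ref{sec:schubert} translates the first of these into Schubert calculus.

\subsection{Diagrams and words}

Diagrams are drawn in English notation. The length of a composition $\alpha$ is $\ell(\alpha)$, the reversal of a composition or word is marked by $*$, and $\dom$ is the dominance order. Words and sequences are compared lexicographically. Skew diagrams that differ by empty rows or columns are identified. For a skew diagram $D$, let $|D|$ be its number of boxes, let $D^\circ$ be its rotation through $180^\circ$, and let $\rows(D)$ and $\cols(D)$ be the partitions formed by its row and column lengths. A single box is denoted by $\square$, and a row of $a$ boxes by $(a)$.

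The \emph{first box} of a nonempty skew diagram is the leftmost box of its bottom row, and the \emph{last box} is the rightmost box of its top row. Given skew diagrams $A$ and $B$, we form
\[
A[0]B,\qquad A[\half]B,\qquad A[1]B
\]
by placing the first box of $B$ immediately east, north-east or north, respectively, of the last box of $A$. An empty diagram in such an expression is deleted together with one adjacent bracket. Note that $(A[\epsilon]B)^\circ=B^\circ[\epsilon]A^\circ$.

A \emph{broken ribbon} is a nonempty skew diagram with no $2\times2$ block, and a \emph{ribbon} is a connected broken ribbon. A broken ribbon with $N$ boxes has the form $\square[w_1]\square\cdots[w_{N-1}]\square$ for a unique \emph{word} $w=w_1\cdots w_{N-1}$ in the letters $0<\half<1$. If it has $\ell$ rows and $k$ columns, then $w$ contains $N-\ell$ zeros and $N-k$ ones, and there are $k+\ell-N$ connected components. Rotation reverses the word.

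\begin{definition}\label{def:box}
For $\ell,k\geq1$, the \emph{box diagonal diagram} $B_{\ell,k}$ is the ribbon with $k+\ell-1$ boxes whose $i$th box lies in row $\lceil i\ell/(k+\ell)\rceil$, counting rows from the bottom.
\end{definition}

This ribbon has $\ell$ rows and $k$ columns. It consists of the boxes of an $\ell\times k$ rectangle whose interior or top left corner meets the line joining the bottom left and top right corners of the rectangle, which is how it is defined in \cite{MvW,TvW}. The formula shows that if $\gcd(\ell,k)=1$, then the word $p$ of $B_{\ell,k}$ satisfies $p=p^*$, and
\begin{equation}\label{eq:power}
\text{the word of $B_{e\ell,ek}$ is }\ p\,(01p)^{e-1}\qquad(e\geq1).
\end{equation}

\subsection{Lattice paths}

Fix an $\ell\times k$ rectangle and put $n=k+\ell$. A \emph{path} is a word $U=U_1\cdots U_n$ with $\ell$ ones and $k$ zeros. It is drawn from the bottom left corner of the rectangle, with $1$ a step north and $0$ a step east. Put $U(i)=U_1+\cdots+U_i$. For two paths $U$ and $L$ let
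\[
\theta(i)=U(i)-L(i)\qquad(0\leq i\leq n).
\]
If $\theta\geq0$, the boxes between the paths form a skew diagram $U/L$. Number the diagonals that run from north-west to south-east so that the $i$th passes through the point reached by a path after $i$ steps. Then $\theta(i)$ is the number of boxes of $U/L$ on the $i$th diagonal.

\subsection{Symmetric functions and immanants}

We write $s(D)$ for the skew Schur function of $D$, and $s(w)$ for that of the broken ribbon with word $w$. If $\theta$ takes a negative value, we put $s(U/L)=0$. The ribbon with row lengths $\alpha$, read from the top, has skew Schur function $r_\alpha$. A symmetric function is \emph{Schur positive} if its Schur coefficients are all non-negative. We write $f\geq_s g$ if $f-g$ is Schur positive, and $f>_sg$ if moreover $f\neq g$.

The following facts are standard, see \cite{ECII} and, for (F3), \cite[Lemma 3.1]{MvW}.
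\begin{enumerate}
\item[(F1)] $s(D^\circ)=s(D)$ and $s(A[\half]B)=s(A)s(B)=s(A[0]B)+s(A[1]B)$ for nonempty $A$ and $B$. Transposing diagrams preserves $\geq_s$.
\item[(F2)] A Schur function of hook shape occurs in $s(D)$ if and only if $D$ is a broken ribbon. For a ribbon exactly one occurs, namely the hook with the same number of rows.
\item[(F3)] If $s_\nu$ occurs in $s(D)$, then $\rows(D)\dom\nu\dom\cols(D)^t$, and both extremes occur.
\end{enumerate}

For $\nu\subseteq(k^\ell)$ define $\nu^c$ by $\nu^c_i=k-\nu_{\ell+1-i}$. Let $\Phi$ be the linear map that sends $s_\nu$ to $s_{\nu^c}$ if $\nu\subseteq(k^\ell)$, and to $0$ otherwise. It preserves Schur positivity. For $\lambda,\mu\subseteq(k^\ell)$ it satisfies
\begin{equation}\label{eq:Phi}
\Phi(s_\lambda s_\mu)=s(\mu^c/\lambda),
\end{equation}
where the right side is $0$ unless $\lambda\subseteq\mu^c$, see \cite[Section 4]{KWW}.

Our one deep tool is the following theorem on Temperley--Lieb immanants, due to Rhoades and Skandera \cite{RS1,RS2} and based on work of Haiman \cite{Haiman}. It is presented in this form in \cite[Section 2]{LPP}. A \emph{matching} always means a noncrossing perfect matching, and its pairs are called \emph{arcs}.

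\begin{theorem}\label{thm:TL}
Let $H=(h_{x_i-y_j})_{i,j=1}^m$, where $x_1\geq\cdots\geq x_m\geq0$ and $y_1\geq\cdots\geq y_m\geq0$ are integers and the $h_r$ are the complete symmetric functions. Place the rows $1,\ldots,m$ and then the columns $m,\ldots,1$ around a circle. There are Schur positive functions $\Imm_\pi$, indexed by the matchings $\pi$ of these $2m$ points, with the following property. If $I$ is a set of rows and $J$ is a set of columns of the same size, with complements $\bar I$ and $\bar J$, then the corresponding minors of $H$ satisfy
\[
\Delta_{I,J}\,\Delta_{\bar I,\bar J}=\sum_\pi\Imm_\pi ,
\]
where the sum is over those $\pi$ in which every arc has exactly one end in $\bar I\cup J$.
\end{theorem}

We close the introduction with the theorem and the two conjectures that motivate this paper. In the present notation, the positivity theorem of \cite{KWW} reads as follows.

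\begin{theorem}[{\cite[Theorem 3.1]{KWW}}]\label{thm:KWW}
Let $X$ and $Z$ be skew diagrams and let $a\geq b\geq2$. Suppose that $C$ is empty, or that $a=b$ and $C$ is a ribbon whose rows all have length $a$. Then
\[
s\bigl(X[1](b)[1]C[1](a)[1]Z\bigr)\ \geq_s\ s\bigl(X[1](b-1)[1]C[1](a+1)[1]Z\bigr).
\]
\end{theorem}

\begin{conjecture}[{McNamara--Pylyavskyy, \cite[Conjecture 1.3]{MvW}}]\label{conj:max}
Up to rotation, the connected skew diagrams with $N$ boxes that are maximal for $\geq_s$ are exactly the $N$ ribbons $B_{\ell,N+1-\ell}$, where $1\leq\ell\leq N$.
\end{conjecture}

\begin{conjecture}[{McNamara--van Willigenburg, \cite[Section 5.3]{MvW}, see also \cite{TvW}}]\label{conj:min}
Let $a\geq2$. Among the ribbons with $n$ rows of length $a+1$ and $m$ rows of length $a$, the only minimal one up to rotation has row lengths $\bigl((a+1)^{\lceil n/2\rceil},a^m,(a+1)^{\lfloor n/2\rfloor}\bigr)$.
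\end{conjecture}

The last ribbon was shown to be minimal in \cite{TvW}, which left its uniqueness open.

\section{Differences arising from rotations}\label{sec:differences}

The portion of a diagram that we rotate will be of the following kind. Read inwards, its two ends agree for a while and then differ.

\begin{hypothesis}\label{hyp}
Let $P$ be a ribbon, let $Q$ be a nonempty skew diagram, let $\epsilon<\eta$ be elements of $\{0,\half,1\}$, and let
\[
M=P[\epsilon]Q[\eta]P^\circ,\qquad\text{so that}\qquad M^\circ=P[\eta]Q^\circ[\epsilon]P^\circ .
\]
\end{hypothesis}

If a ribbon $R$ is not equal to $R^\circ$, then exactly one of $R$ and $R^\circ$ can serve as $M$.

\subsection{An expansion over matchings}

Let $U$ and $L$ be paths in an $\ell\times k$ rectangle, with $n=k+\ell$. We compare $U$ with the reversal of $L$ by putting
\[
z_j=U_j-L_{n+1-j}\qquad(1\leq j\leq n).
\]
Since $L(i)=\ell-L^*(n-i)$, for $0\leq i\leq n/2$ we have
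\begin{align}
\theta(n-i)-\theta(i)&=z_{i+1}+\cdots+z_{n-i},\label{eq:diff}\\
\theta(n-i)+\theta(i)&=U(i)+L^*(i)+U(n-i)+L^*(n-i)-2\ell.\label{eq:sum}
\end{align}
Call $j$ \emph{active} if $z_j\neq0$. A \emph{signing} is a sequence $z'$ with sum $0$ such that $z'_j=\pm1$ if $j$ is active and $z'_j=0$ otherwise. In particular $z$ is a signing. Each signing determines paths $U'$ and $L'$ through
\[
U'_j+L'_{n+1-j}=U_j+L_{n+1-j},\qquad U'_j-L'_{n+1-j}=z'_j .
\]
A matching of the active positions is \emph{compatible} with $z'$ if every arc joins opposite signs. An arc \emph{leaves} an interval if exactly one of its ends lies in that interval.

Part (a) of the next lemma is the expansion of a product of two Schur functions used in \cite{LPP,DP}, carried over by $\Phi$. Part (b) is the additional ingredient that we need.

\begin{lemma}\label{lem:match}
There are Schur positive functions $F_\pi$, indexed by the matchings $\pi$ of the active positions, with the following properties.
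\begin{enumerate}
\item[(a)] For every signing $z'$, the function $s(U'/L')$ is the sum of the $F_\pi$ over the $\pi$ compatible with $z'$.
\item[(b)] If $F_\pi\neq0$ and $0\leq i\leq n/2$, then at most $\theta(i)+\theta(n-i)$ arcs of $\pi$ leave the interval $[i+1,n-i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:TL} with $m=2\ell$ and $y=(\ell,\ell,\ldots,2,2,1,1)$, and with $x$ the weakly decreasing sequence in which each $j$ occurs $U_j+L_{n+1-j}$ times.

Suppose that a matching fails to join two rows with the same $x_i$, or two columns with the same $y_j$. Choose one end of each arc in such a way that both of these points are chosen. The chosen set has $m$ elements, so it equals $\bar I\cup J$ with $|I|=|J|$. One of the two minors then has a repeated row or column, so their product is $0$. A sum of Schur positive functions vanishes only if each term does, so the immanant of this matching is $0$. The remaining matchings join all such pairs. These pairs are adjacent on the circle, so the remaining matchings correspond bijectively to the matchings $\pi$ of the active positions. Put $F_\pi=\Phi(\Imm_\pi)$.

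Given a signing, let $\lambda$ and $\mu$ be the partitions lying north-west of $U'$ and $(L')^*$ respectively. Then $\mu^c$ is the partition lying north-west of $L'$. The ones of $U'$ are in positions $\lambda_i+\ell+1-i$, and similarly for $(L')^*$ and $\mu$. Let $I$ contain one row for each position of a one in $U'$, and let $J$ contain one column from each equal pair. By the Jacobi--Trudi formula, $\Delta_{I,J}\Delta_{\bar I,\bar J}=s_\lambda s_\mu$. An active row lies in $I$ exactly when its sign is $+1$. Thus Theorem~\ref{thm:TL} and \eqref{eq:Phi} give (a).

For (b), suppose that $r>\theta(i)+\theta(n-i)$ arcs of $\pi$ leave $[i+1,n-i]$. Choose a signing compatible with $\pi$ that gives the sign $+1$ to the inner end of each of these arcs, and let $\theta'$ be the function attached to $U'$ and $L'$. By \eqref{eq:diff} and \eqref{eq:sum},
\[
\theta'(n-i)-\theta'(i)=r>\theta(n-i)+\theta(i)=\theta'(n-i)+\theta'(i).
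\]
Hence $\theta'(i)<0$ and $s(U'/L')=0$. By (a), this forces $F_\pi=0$.
\end{proof}

\subsection{A reflection inequality}

For a skew diagram $U/L$ in an $\ell\times k$ rectangle, measure the distances of its two boundaries from the line joining their endpoints by
\begin{equation}\label{eq:ab}
a(i)=U(i)-\frac{i\ell}n,\qquad b(i)=\frac{i\ell}n-L(i).
\end{equation}
Both functions vanish at $0$ and $n$, and we extend them with period $n$. Note that $a+b=\theta$, and that $a(i)-b(j)-a(i+j)$ and $b(j)-a(i)-b(i+j)$ are always integers.

The next lemma adapts the argument of Lam, Postnikov and Pylyavskyy \cite[Theorem 5]{LPP} to the two boundaries of one diagram. It will be used in Section~\ref{sec:extremal} to remove $2\times2$ blocks.

\begin{lemma}\label{lem:reflect}
Let $D=U/L$ be a skew diagram, let $0<m<2n$ be an integer, and let $t-a(m)$ be a non-negative integer. For every pair $0\leq i,j\leq n$ with $i+j=m$ and
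\[
e:=a(i)-b(j)-t>0,
\]
replace $a(i)$ by $a(i)-e$ and $b(j)$ by $b(j)+e$. The new functions belong to a skew diagram $D'$ in the same rectangle, and $s(D')\geq_ss(D)$. The same holds with the roles of $a$ and $b$ exchanged.
\end{lemma}

\begin{proof}
Transposition replaces $a(i),b(i)$ by $a(n-i),b(n-i)$, and rotation replaces them by $b(n-i),a(n-i)$. By (F1) it is therefore enough to prove the first assertion when $m\leq n$.

Prefix the word $U_nU_{n-1}\cdots U_{m+1}$ to both $U$ and $L$. This only adds empty rows and columns to $D$. The sequence $z$ of the longer paths has three blocks, of lengths $n-m$, $m$ and $n-m$. In the first block the partial sums of $z$ are $-\theta(n-1),\ldots,-\theta(m)$, none of which is positive. After $i$ further terms, where $0\leq i\leq m$, the partial sum is
\[
U(i)+L(m-i)-U(m)=a(i)-b(m-i)-a(m).
\]
In the last block all terms and all partial sums are $0$. So the graph of the partial sums rises above the level $t-a(m)$ only in the middle block, and it does so by the amounts $e$ in the statement.

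Reflect the parts of the graph that lie above this level, and let $z'$ be the resulting signing. If a matching is compatible with $z$, then the signs under any one of its arcs sum to $0$. The two ends of the arc are therefore steps of the graph between the same two heights, and both or neither of them change sign. Thus the matching is compatible with $z'$ as well. By Lemma~\ref{lem:match}(a), the paths determined by $z'$ have a skew Schur function that is $\geq_s s(D)$. In particular it is non-zero, so these paths bound a skew diagram. They still begin with the added prefix. After removing it, they are obtained from $U$ and $L$ by lowering $U(i)$ and $L(m-i)$ by the amounts $e$, as required.
\end{proof}

\subsection{The rotation theorem}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Assume that $M$ satisfies Hypothesis~\ref{hyp}, and let $X$ and $Y$ be any skew diagrams, not both empty. Then
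\[
s\bigl(X[1]M[0]Y\bigr)\ >_s\ s\bigl(X[1]M^\circ[0]Y\bigr).
\]
\end{theorem}

\begin{example}
Let $X$ be empty, $P=Y=\square$, $\epsilon=0$ and $\eta=1$. Taking for $Q$ first the ribbon with word $110$ and then a $2\times2$ block, the differences are
\begin{align*}
r_{(2,2,1,2)}-r_{(3,1,2,1)}&=s_{(3,3,1)}+s_{(3,2,1,1)}+s_{(2,2,2,1)},\\
s_{(4,3,3)/(2,1)}-s_{(4,2,1)}&=s_{(3,3,1)}+s_{(3,2,2)}.
\end{align*}
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove that the difference is Schur positive. Write
\[
U/L=X[1]P[\eta]Q^\circ[\epsilon]P^\circ[0]Y,
\]
adding empty rows or columns at one end so that $P$ and $P^\circ$ occupy symmetrically placed diagonals. This means that there are $p<q<q'<p'$, with $p+p'=q+q'=n+1$, such that $P$ lies on the diagonals $p,\ldots,q-1$ and $P^\circ$ lies on the diagonals $q',\ldots,p'-1$.

For $p<j<q$, the steps $U_j$, $L_j$, $U_{n+1-j}$ and $L_{n+1-j}$ all equal the same letter of the word of $P$. Hence there are no active positions strictly between $p$ and $q$, or strictly between $q'$ and $p'$. Each of $\theta(p-1)$, $\theta(q)$, $\theta(q'-1)$ and $\theta(p')$ is $0$ or $1$. Since $\eta\neq0$ and $\epsilon\neq1$, the steps at the ends of $P$ and $P^\circ$ are
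\begin{align*}
(U_p,L_p)&=(1,\theta(p-1)), & (U_{p'},L_{p'})&=(0,1-\theta(p')),\\
(U_q,L_q)&=(\theta(q),1), & (U_{q'},L_{q'})&=(1-\theta(q'-1),0).
\end{align*}
Consequently
\begin{equation}\label{eq:signs}
z_p=\theta(p'),\quad z_q=\theta(q),\quad z_{q'}=-\theta(q'-1),\quad z_{p'}=-\theta(p-1).
\end{equation}

Let $\pi$ be a matching that is compatible with $z$ and has $F_\pi\neq0$. By Lemma~\ref{lem:match}(b) and \eqref{eq:signs},
\begin{enumerate}
\item[(i)] at most $|z_q|+|z_{q'}|$ arcs leave $[q+1,q'-1]$;
\item[(ii)] at most $2$ arcs leave $[q,q']$;
\item[(iii)] at most $|z_p|+|z_{p'}|$ arcs leave $[p,p']$.
\end{enumerate}
We claim that no arc leaves $[q,q']$. Suppose otherwise. By \eqref{eq:diff} the signs in $[q,q']$ sum to $0$. So by (ii) exactly two arcs leave it, and their inner ends $x<y$ have opposite signs.

If $x\neq q$ and $y\neq q'$, then both arcs leave $[q+1,q'-1]$. By (i) the positions $q$ and $q'$ are then both active, and by (i) and (ii) they can only be joined to each other. That arc would cross the other two. Hence $x=q$ or $y=q'$, and in either case \eqref{eq:signs} gives $z_x=1$ and $z_y=-1$.

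Similarly, if neither of the two arcs ends at $p$ or $p'$, then both leave $[p,p']$. By (iii) the positions $p$ and $p'$ are then both active, and by (ii) and (iii) they can only be joined to each other, which again creates a crossing. So one of the two arcs ends at $p$ or $p'$. If it ends at $p$, then $z_p=1$, so its other end is $y$. The partner of $x$ must then lie between $p$ and $y$, and so in $[q,q']$, which is a contradiction. If it ends at $p'$, then its other end is $x$, and the partner of $y$ is trapped in the same way. This proves the claim.

Let $z'$ be obtained from $z$ by negating all the signs in $[q,q']$. By the claim, every matching that contributes to $s(U/L)$ is also compatible with $z'$. Thus $s(U'/L')\geq_ss(U/L)$ by Lemma~\ref{lem:match}(a). Passing to $z'$ exchanges $U_j$ and $L_{n+1-j}$ for $q\leq j\leq q'$. This rotates the part $\square[\eta]Q^\circ[\epsilon]\square$ that lies on the diagonals $q-1,\ldots,q'$, so $U'/L'=X[1]M[0]Y$.

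It remains to show that the difference is non-zero, and we do this by counting standard tableaux. A \emph{filling} of a nonempty skew diagram $A$ assigns to its boxes real numbers in $(0,1)$ that increase along rows and down columns. The volume $\vol(A)$ of the set of fillings is the number of standard tableaux of shape $A$ divided by $|A|!$, so it is determined by $s(A)$. Write $\vol(A)=\int_0^1\varphi_A(\xi)\,d\xi$, where $\varphi_A(\xi)>0$ is the volume of the set of fillings whose last box contains $\xi$.

Appending a box by means of $[0]$, $[\half]$ or $[1]$ replaces $\varphi_A$ by
\[
\int_0^\xi\varphi_A,\qquad\int_0^1\varphi_A\qquad\text{or}\qquad\int_\xi^1\varphi_A .
\]
These functions are strictly increasing, constant and strictly decreasing, respectively. As $\epsilon<\eta$, the ratio $\varphi_{A[\eta]\square}/\varphi_{B[\epsilon]\square}$ is strictly decreasing for all nonempty $A$ and $B$. A strictly decreasing ratio stays so when a box is appended to both diagrams by $[0]$, or to both by $[1]$, because the new ratio is a weighted mean of the old one over $(0,\xi)$ or $(\xi,1)$. Now $X[1]M$ ends in $[\eta]P^\circ$ and $X[1]M^\circ$ ends in $[\epsilon]P^\circ$, so $\varphi_{X[1]M}/\varphi_{X[1]M^\circ}$ is strictly decreasing. It follows that a strictly decreasing function of the last entry has a strictly larger mean over the fillings of $X[1]M$ than over those of $X[1]M^\circ$.

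If $Y$ is nonempty, the volume of the set of its fillings with first entry greater than $\xi$ is such a function. Therefore
\begin{equation}\label{eq:vol}
\frac{\vol(X[1]M[0]Y)}{\vol(X[1]M)}>\frac{\vol(X[1]M^\circ[0]Y)}{\vol(X[1]M^\circ)} ,
\end{equation}
and the opposite inequality holds with $[1]Y$ in place of $[0]Y$. If $X$ is nonempty, apply the opposite inequality with $X$ and $Y$ replaced by the empty diagram and $X^\circ$. This gives $\vol(M[1]X^\circ)<\vol(M^\circ[1]X^\circ)$, which after rotation reads $\vol(X[1]M^\circ)<\vol(X[1]M)$. Together with \eqref{eq:vol}, this shows that $\vol(X[1]M[0]Y)>\vol(X[1]M^\circ[0]Y)$ unless $X$ and $Y$ are both empty.
\end{proof}

\subsection{Three special cases}

The first special case removes all the restrictions on $C$ from Theorem~\ref{thm:KWW}, provided that $C$ is rotated. The diagrams $C$ allowed there satisfy $C=C^\circ$. Unlike \cite[Theorem 2.13]{KWW}, our argument does not write the difference as a sum of skew Schur functions.

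\begin{corollary}\label{cor:move}
Let $X$, $C$ and $Z$ be any skew diagrams, possibly empty, and let $a\geq b\geq2$. Then
\[
s\bigl(X[1](b)[1]C[1](a)[1]Z\bigr)\ >_s\ s\bigl(X[1](b-1)[1]C^\circ[1](a+1)[1]Z\bigr).
\]
In particular, $r_{(\sigma,a,\gamma,b,\tau)}>_sr_{(\sigma,a+1,\gamma^*,b-1,\tau)}$ for all compositions $\sigma$, $\gamma$ and $\tau$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:main} take $P=(b-1)$, $Q=\square[1]C$, $\epsilon=0$, $\eta=1$ and $Y=(a-b+1)[1]Z$.
\end{proof}

For a word $w$, let $\ov w$ be the shortest prefix of the word $w\half$ that ends in $\half$.

\begin{corollary}\label{cor:words}
Let $u$, $m$ and $v$ be words in $0,\half,1$. If $\ov m<\ov{m^*}$ and $\ov{u^*}>\ov v$, or if both of these inequalities are reversed, then
\[
s(umv)>_ss(um^*v).
\]
In particular, two ribbons whose words differ by the reversal of a factor are always comparable.
\end{corollary}

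\begin{proof}
The second case follows from the first by reversing the whole word. In the first case, let $y$ be the longest common prefix of $\ov{u^*}$ and $\ov v$. It does not contain $\half$, so after replacing $m$ by $y^*my$ we may assume that it is empty. Then $u$ does not end in $0$ and $v$ does not begin with $1$. If $u$ ends in $\half$, it contributes the same non-zero Schur positive factor to both sides, and we may delete it. The same applies if $v$ begins with $\half$. As $\ov{u^*}\neq\ov v$, the words $u$ and $v$ are not both empty after this. Finally, $\ov m<\ov{m^*}$ says that the broken ribbon with word $m$ satisfies Hypothesis~\ref{hyp}. So Theorem~\ref{thm:main} applies.

For ribbons, this compares $s(umv)$ and $s(um^*v)$ unless $m=m^*$ or $u^*=v$, and in those cases the two functions are equal.
\end{proof}

\begin{corollary}\label{cor:rows}
Let $\sigma$, $\gamma$ and $\tau$ be compositions. If $\gamma<\gamma^*$ and $(\sigma^*,\infty)>(\tau,\infty)$, or if both of these inequalities are reversed, then $r_{(\sigma,\gamma,\tau)}>_sr_{(\sigma,\gamma^*,\tau)}$.
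\end{corollary}

\begin{proof}
By (F1) we have $r_{(\sigma,\gamma,\tau)}=s(umv)$ and $r_{(\sigma,\gamma^*,\tau)}=s(um^*v)$, where
\[
m=0^{\gamma_1-1}1\,0^{\gamma_2-1}\cdots1\,0^{\gamma_{\ell(\gamma)}-1},\qquad v=1\,0^{\tau_1-1}\cdots1\,0^{\tau_{\ell(\tau)}-1},
\]
and $u^*$ is formed from $\sigma^*$ as $v$ is from $\tau$. Inspecting first differences shows that $\gamma<\gamma^*$ if and only if $\ov m>\ov{m^*}$, and that $(\sigma^*,\infty)>(\tau,\infty)$ if and only if $\ov{u^*}<\ov v$. Now apply Corollary~\ref{cor:words}.
\end{proof}

The rule in Corollary~\ref{cor:rows} has the same form as Ramharter's rule for comparing the numerical values of semi-regular continuants \cite{Ramharter}, which is studied further in \cite{DEZ}.

\section{Extremal skew diagrams and ribbons}\label{sec:extremal}

\subsection{The greatest diagram in a rectangle}

A diagram with $N$ boxes has at most $N$ rows and at most $N$ columns, so nothing is lost by assuming below that $k,\ell\leq N$.

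\begin{definition}\label{def:G}
Let $\max\{k,\ell\}\leq N<k+\ell$, and put $c=k+\ell-N$ and $g=\gcd(k,\ell)$. The broken ribbon $G_{\ell,k,N}$ is defined, up to the order of its components, as follows.
\begin{enumerate}
\item If $c<g$, it consists of $c-1$ copies of $B_{\ell/g,k/g}$ and one copy of $B_{e\ell/g,ek/g}$, where $e=g-c+1$.
\item If $c\geq g$, its boxes are labelled $1,\ldots,N$. Box $i+\ell$ is immediately east of box $i$, and box $i-k$ is immediately north of box $i$, whenever these labels exist. No other boxes are adjacent.
\end{enumerate}
\end{definition}

In (2), passing to the next box adds $\ell$ to the label modulo $k+\ell=N+c$. The orbits of this map are the residue classes modulo $g$. Hence the rule produces no cycles exactly when each class meets $\{N+1,\ldots,N+c\}$, that is, when $c\geq g$. For example, $G_{3,5,7}$ has boxes $3,6,1,4,7,2,5$ and $s(G_{3,5,7})=r_{(2,3,2)}$, while $s(G_{3,5,6})=r_{(2,2)}r_{(2)}$.

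\begin{theorem}\label{thm:max}
Let $\max\{k,\ell\}\leq N<k+\ell$, and let $D$ be any skew diagram with $N$ boxes, at most $\ell$ rows and at most $k$ columns. Then
\[
s(G_{\ell,k,N})\geq_ss(D),
\]
with equality if and only if $D$ is obtained from $G_{\ell,k,N}$ by permuting and rotating components. Moreover $G_{\ell,k,k+\ell-1}=B_{\ell,k}$.
\end{theorem}

We begin by reducing to broken ribbons.

\begin{lemma}\label{lem:thin}
If $D$ is a skew diagram in an $\ell\times k$ rectangle and $0<|D|<k+\ell$, then $s(E)\geq_ss(D)$ for some broken ribbon $E$ in the same rectangle.
\end{lemma}

\begin{proof}
Put $n=k+\ell$ and regard the functions in \eqref{eq:ab} as functions on $\Z/n\Z$. Among the diagrams $E=U/L$ in the rectangle with $s(E)\geq_ss(D)$, choose one that minimises $\sum_i(a(i)^2+b(i)^2)$ and, subject to this, minimises $\sum_ia(i)$. We claim that for all $i$ and $j$
\begin{align}
a(i)-b(j)\geq1\quad&\Longrightarrow\quad a(i+j)\geq a(i)-b(j),\label{eq:T1}\\
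b(j)-a(i)>1\quad&\Longrightarrow\quad b(i+j)\geq b(j)-a(i).\label{eq:T2}
\end{align}
Suppose that \eqref{eq:T1} fails for some $0\leq i,j<n$. Then Lemma~\ref{lem:reflect} applies with $m=i+j$ and $t=a(i)-b(j)-1\geq0$, and it alters at least one pair of values. Each altered pair keeps its sum, while its difference changes from $t+e$ to $t-e$. So the sum of squares does not increase, and $\sum_ia(i)$ decreases. This contradicts the choice of $E$. If \eqref{eq:T2} fails, we exchange the roles of $a$ and $b$ and take $t=b(j)-a(i)-1$. Now $t>0$, so the sum of squares decreases, which is again a contradiction.

Since $a(i)-b(-i)$ is an integer and $a(0)=0$, \eqref{eq:T1} shows that $a(i)\leq b(-i)$ for all $i$. Suppose now that $E$ contains a $2\times2$ block, so that $a(i)+b(i)\geq2$ for some $i$. Then at least one of the sets
\[
\mathcal A=\{i: a(i)\geq1\},\qquad\mathcal B=\{i: b(i)>1\}
\]
is nonempty, and in either case $\max b\geq1$. Taking $j$ in \eqref{eq:T2} to maximise $b$, we find that $a\geq0$ everywhere. Hence $b\geq0$ everywhere as well.

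If $i\in\mathcal A$ and $b(j)=0$, then $i+j\in\mathcal A$ by \eqref{eq:T1}. So if $\mathcal A$ is nonempty, it has at least as many elements as $b$ has zeros. As $a(i)+b(i)$ is an integer, we then have
\[
|E|=\sum_i\bigl(\lfloor a(i)\rfloor+\lceil b(i)\rceil\bigr)\geq|\mathcal A|+n-\#\{j:b(j)=0\}\geq n .
\]
If $\mathcal B$ is nonempty, the same argument with \eqref{eq:T2}, and with $a$ and $b$ exchanged, gives $|E|\geq n$. Both cases contradict $|E|=|D|<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\mathcal R$ be the finite set of broken ribbons with $N$ boxes, exactly $\ell$ rows and exactly $k$ columns. Changing a letter $0$ or $1$ of a word into $\half$ adds one row or one column respectively, and increases the skew Schur function by (F1). Together with Lemma~\ref{lem:thin}, this shows that $s(E)\geq_ss(D)$ for some maximal element $E$ of $\mathcal R$. If equality holds, then $D$ itself lies in $\mathcal R$ by (F2) and (F3), and is maximal there. It is therefore enough to show that every maximal $E\in\mathcal R$ is $G_{\ell,k,N}$, up to permuting and rotating components. Note that these two operations preserve maximality.

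\smallskip
\emph{Step 1: a condition on pairs of boxes.}
A box $x$ of $E$ splits the word of $E$ as $uv$. Put $\bw x=\ov{u^*}$ and $\fw x=\ov v$. These are the words read from $x$ towards the two ends of its component, each followed by $\half$. We claim that
\begin{equation}\label{eq:nocross}
\text{no boxes $x$ and $y$ satisfy both }\ \bw x<\fw y\ \text{ and }\ \fw x<\bw y .
\end{equation}
Suppose that two such boxes exist, and that they split the word as $umv$. According to which box comes first, either $\ov{u^*}<\ov v$ and $\ov{mv}<\ov{m^*u^*}$, or both of these inequalities are reversed. The first difference between $\ov{mv}$ and $\ov{m^*u^*}$ must occur within $m$, since otherwise it would be the first difference between $\ov v$ and $\ov{u^*}$, which has the wrong sign. So either $\ov{u^*}<\ov v$ and $\ov m<\ov{m^*}$, or both of these are reversed. Corollary~\ref{cor:words} now gives $s(um^*v)>_ss(umv)$, contrary to maximality.

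\smallskip
\emph{Step 2: each component is a box diagonal diagram, up to rotation.}
Consider a component with $\ell'$ rows and $n-1$ boxes, and let $w=w_1\cdots w_{n-2}$ be its word. A single box is $B_{1,1}$, so assume that $n>2$. For $0<i<n$ put
\[
d(i)=\frac{i\ell'}n-(w_1+\cdots+w_{i-1}).
\]
For positive $i$ and $j$ with $i+j<n$, take the termwise difference of the sequences
\[
\half,\,w_1,\ldots,w_{i-1}\qquad\text{and}\qquad w_{i+j-1},\,w_{i+j-2},\ldots,w_j .
\]
Two consecutive non-zero differences arise from factors $\epsilon f\eta$ and $\epsilon'f\eta'$ of these sequences, where $f$ is a word and $\epsilon\neq\epsilon'$, $\eta\neq\eta'$ are letters. There are then boxes $x$ and $y$ such that $\bw x$, $\fw x$, $\fw y$ and $\bw y$ begin with $\epsilon$, $f\eta$, $\epsilon'$ and $f\eta'$ respectively. By \eqref{eq:nocross}, applied to these boxes in both orders, the non-zero differences alternate in sign. The first is $\pm\half$ and the others are $\pm1$, so their sum is $\pm\half$. This says that
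\begin{equation}\label{eq:add}
d(i)+d(j)-d(i+j)\in\{0,1\}.
\end{equation}
The same applies to the rotated component, whose function is $d^\circ(i)=1-d(n-i)$. It follows that \eqref{eq:add} holds for all $i,j\in\Z/n\Z$ such that $i$, $j$ and $i+j$ are non-zero.

Let $d(i)$ be the least value of $d$. If $2i\neq n$, then $d(i)\leq d(2i)\leq2d(i)$. If $2i=n$, then $d(j)\leq d(j+i)+d(i)\leq d(j)+2d(i)$ for any $j\neq0,i$. In both cases $d(i)\geq0$. Likewise $d^\circ\geq0$, so $0\leq d\leq1$.

By \eqref{eq:add}, the sets $\{0\}\cup d^{-1}(0)$ and $\{0\}\cup d^{-1}(1)$ are now subgroups of $\Z/n\Z$. They meet trivially, and their union is the subgroup of those $i$ for which $n$ divides $i\ell'$. No group is the union of two proper subgroups, so one of them is trivial. After rotating the component if necessary, we have $0<d\leq1$. Its $i$th box then lies in row $\lceil i\ell'/n\rceil$, so the component is $B_{\ell',n-\ell'}$.

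\smallskip
\emph{Step 3: the case in which some component is not a palindrome.}
By \eqref{eq:power}, after a rotation this component is $B_{e\ell_0,ek_0}$ with $e\geq2$ and $\gcd(\ell_0,k_0)=1$. Its word is $p(01p)^{e-1}$, where $p=p^*$ is the word of $B_{\ell_0,k_0}$. Let $y$ be the box that follows the initial factor $p$, so that $\bw y=p\half$ and $\fw y$ begins with $0$. Let $x$ be the first box of another component, with word $w'$, so that $\bw x=\half$ and $\fw x=w'\half$. As $\fw y<\bw x$, condition \eqref{eq:nocross} gives $w'\half\leq p\half$.

Now rotate the first component, so that its word is $p(10p)^{e-1}$, and choose $y$ in the same way. This time $\bw x<\fw y$, and \eqref{eq:nocross} gives $w'\half\geq p\half$. Hence each of the other $c-1$ components has word $p$. Thus $(\ell,k)=(e+c-1)(\ell_0,k_0)$, so $g=e+c-1>c$, and $E$ is as in Definition~\ref{def:G}(1).

\smallskip
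\emph{Step 4: the case in which every component is a palindrome.}
Replacing $y$ by its mirror image in its component, we see from \eqref{eq:nocross} that $\fw x<\fw y$ implies $\bw x\geq\bw y$. Label the boxes $1,\ldots,N$ in increasing order of $\fw x$. Break ties by decreasing order of $\bw x$, and then by a fixed order on the components. As the label increases, $\fw x$ weakly increases and $\bw x$ weakly decreases.

The $N-\ell$ boxes for which $\fw x$ begins with $0$ therefore have labels $1,\ldots,N-\ell$, and those for which $\bw x$ begins with $0$ have labels $\ell+1,\ldots,N$. Moving one step east is a bijection from the first set to the second. It deletes the initial $0$ of $\fw x$, prefixes $0$ to $\bw x$ and stays in the same component. So it preserves the order, and must be $i\mapsto i+\ell$. In the same way, moving one step north is the order preserving bijection from $\{k+1,\ldots,N\}$ to $\{1,\ldots,N-k\}$, which is $i\mapsto i-k$. There are no cycles, so $c\geq g$, and $E$ is as in Definition~\ref{def:G}(2).

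Finally, if $c=1$ then Step 2 identifies $G_{\ell,k,N}$ with $B_{\ell,k}$.
\end{proof}

\begin{corollary}\label{cor:MP}
Conjecture~\ref{conj:max} is true. More precisely, if $D$ is a connected skew diagram with $N$ boxes and $\ell$ rows, then $s(B_{\ell,N+1-\ell})>_ss(D)$ unless $D$ is $B_{\ell,N+1-\ell}$ or its rotation.
\end{corollary}

\begin{proof}
Such a diagram has at most $N+1-\ell$ columns, so Theorem~\ref{thm:max} applies. By (F2), the $N$ ribbons $B_{\ell,N+1-\ell}$ are pairwise incomparable.
\end{proof}

The coefficient of $s_\lambda$ in $r_\alpha$ counts the standard tableaux of shape $\lambda$ whose descents are the proper partial sums of $\alpha$ \cite[Theorem 7]{Gessel}. So among the sets of size $\ell-1$, the set $\{\lfloor j(N+1)/\ell\rfloor:0<j<\ell\}$ is a most frequent descent set for every shape $\lambda\vdash N$ simultaneously.

\begin{remark}\label{rem:sharp}
The bound $N<k+\ell$ cannot be replaced by $N\leq k+\ell$. If the diagrams with $6$ boxes in a $3\times3$ square had a greatest element, it would contain both $s_{(3,3)}$ and $s_{(2,2,2)}$. By \eqref{eq:Phi}, some product $s_\lambda s_\mu$ would then contain both $s_{(3)}$ and $s_{(1,1,1)}$. This is impossible, because $\lambda$ or $\mu$ has at least two boxes.
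\end{remark}

\begin{remark}
Steps 2 and 4 have relatives in combinatorics on words. The conclusion of Step 2 is closely related to Fici's description of bispecial Sturmian words \cite{Fici}, which is used for continuants in \cite{DEZ}. The labelling in Step 4 is the sorting of Gessel and Reutenauer \cite{GR}, and it exhibits $E$ as a discrete exchange of three intervals. The link between reversal conditions and interval exchanges appears in \cite{DEZ}.
\end{remark}

\subsection{The least ribbon with given rows}

For partitions $\lambda,\mu\vdash N$, it is proved in \cite[Theorem 3.3]{KWW} that $r_\mu\geq_sr_\lambda$ if and only if $\mu\dom\lambda$ and $\ell(\mu)=\ell(\lambda)$. The next theorem is a criterion of the same kind in which the larger ribbon is arbitrary. For a partition $\lambda$ let
\[
\widehat\lambda=(\lambda_1,\lambda_3,\lambda_5,\ldots,\lambda_6,\lambda_4,\lambda_2),
\]
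and for a composition $\alpha$ let $\rows(\alpha)$ be its weakly decreasing rearrangement.

\begin{theorem}\label{thm:min}
Let $\alpha$ be a composition of $N$ and let $\lambda$ be a partition of $N$. Then
\[
r_\alpha-r_{\widehat\lambda}
\]
is Schur positive if and only if $\rows(\alpha)\dom\lambda$ and $\ell(\alpha)=\ell(\lambda)$. It is zero only if $\alpha$ is $\widehat\lambda$ or its reversal. In particular, Conjecture~\ref{conj:min} is true.
\end{theorem}

\begin{proof}
The conditions are necessary by (F2) and (F3). Suppose that they hold.

If $\rows(\alpha)\neq\lambda$, there is a chain of partitions from $\rows(\alpha)$ to $\lambda$ in which each step replaces two parts $a\geq b$ by $a+1$ and $b-1$. The length is constant along the chain, so $b\geq2$ at each step. We imitate each step on compositions by Corollary~\ref{cor:move}, first reversing the whole composition if $a$ comes after $b$. Each step strictly decreases the ribbon Schur function. So we may assume that $\rows(\alpha)=\lambda$.

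We now put the parts into place from the outside in. Set $\lambda_0=\lambda_{-1}=\infty$. Suppose that for some $0\leq t<\ell(\lambda)$ we have reached a composition $(\sigma,\delta,\tau)$ with
\[
(\sigma^*,\infty)=(\lambda_{t-1},\lambda_{t-3},\ldots),\qquad(\tau,\infty)=(\lambda_t,\lambda_{t-2},\ldots).
\]
For $t=0$ this holds with $\delta=\alpha$. The largest part of $\delta$ is $\lambda_{t+1}$. If $\delta$ does not begin with it, write $\delta=(\gamma,\delta')$, where $\gamma$ ends at the last occurrence of $\lambda_{t+1}$. Then $\gamma<\gamma^*$ and
\[
(\sigma^*,\infty)\geq(\delta',\tau,\infty).
\]
Indeed, if $\delta'$ is nonempty then $\delta'_1<\lambda_{t+1}\leq\lambda_{t-1}$, and otherwise the inequality holds term by term. If it is strict, reversing $\gamma$ strictly decreases the ribbon Schur function by Corollary~\ref{cor:rows}. If it is an equality, reversing $\gamma$ is the same as reversing the whole composition. In all cases we arrive at a composition in which $\lambda_{t+1}$ follows $\sigma$, and its reversal has the required form for $t+1$.

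The process ends at $\widehat\lambda$ or its reversal. Every move was a strict decrease or a reversal of the whole composition, which proves the first two assertions. Conjecture~\ref{conj:min} is the case $\rows(\alpha)=\lambda=((a+1)^n,a^m)$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:rows}, a maximal rearrangement of $\lambda$ has the following property. For each factorisation $(\sigma,\gamma,\tau)$ with $\gamma\neq\gamma^*$ and $\sigma^*\neq\tau$, we have $\gamma<\gamma^*$ if and only if $(\sigma^*,\infty)>(\tau,\infty)$. De Luca, Edson and Zamboni \cite[Theorem 1]{DEZ} prove that a sequence over an ordered alphabet of three letters has exactly one such rearrangement, up to reversal. Hence if $\lambda$ has at most three distinct parts, the ribbons with row lengths $\lambda$ also have a greatest element. We do not settle this question for four or more distinct parts.
\end{remark}

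\section{Application to products of Schubert classes}\label{sec:schubert}

The cohomology ring of the Grassmannian $Gr(\ell,\C^{k+\ell})$ has a basis of Schubert classes $\sigma_\lambda$, where $\lambda\subseteq(k^\ell)$. Following \cite{KWW}, a class is called \emph{Schubert positive} if its coefficients in this basis are non-negative. The coefficient of $\sigma_\nu$ in $\sigma_\lambda\cdot\sigma_\mu$ is that of $s_\nu$ in $s_\lambda s_\mu$. By \eqref{eq:Phi}, therefore,
\begin{equation}\label{eq:schubert}
\sigma_\kappa\cdot\sigma_\rho-\sigma_\lambda\cdot\sigma_\mu\ \text{ is Schubert positive}\iff s(\rho^c/\kappa)\geq_ss(\mu^c/\lambda).
\end{equation}
Each inequality of the previous two sections thus gives a Schubert positive difference. Theorem~\ref{thm:max} takes a particularly simple form.

\begin{theorem}\label{thm:schubert}
Let $(k-1)(\ell-1)\leq d<k\ell$. There are partitions $\kappa,\rho\subseteq(k^\ell)$ with $|\kappa|+|\rho|=d$ such that
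\[
\sigma_\kappa\cdot\sigma_\rho-\sigma_\lambda\cdot\sigma_\mu
\]
is Schubert positive in $H^*(Gr(\ell,\C^{k+\ell}),\Z)$ for all $\lambda,\mu\subseteq(k^\ell)$ with $|\lambda|+|\mu|=d$. When $d=(k-1)(\ell-1)$, one may take $\kappa_\ell=\rho_\ell=0$ and
\[
\kappa_i=\left\lfloor\frac{(\ell-i)k}\ell\right\rfloor,\qquad\rho_i=\left\lceil\frac{(\ell-i)k}\ell\right\rceil-1\qquad(1\leq i<\ell).
\]
\end{theorem}

\begin{proof}
Put $N=k\ell-d$, $\ell'=\min\{\ell,N\}$ and $k'=\min\{k,N\}$. Then $0<N<k+\ell$, and so $\max\{k',\ell'\}\leq N<k'+\ell'$. Place $G_{\ell',k',N}$ in the $\ell\times k$ rectangle and write it as $\rho^c/\kappa$. If $\sigma_\lambda\cdot\sigma_\mu\neq0$, then $\mu^c/\lambda$ is a skew diagram with $N$ boxes, at most $\ell'$ rows and at most $k'$ columns. The first assertion follows from Theorem~\ref{thm:max} and \eqref{eq:schubert}.

When $N=k+\ell-1$, the diagram is $B_{\ell,k}$. For $0<j<\ell$, its $j$th row from the bottom ends, and its $(j+1)$th row begins, in column $\lfloor jk/\ell\rfloor+1$. This gives the stated partitions.
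\end{proof}

By Remark~\ref{rem:sharp}, the conclusion fails for $k=\ell=3$ and $d=(k-1)(\ell-1)-1$.

If $k$ and $\ell$ are coprime and $d=(k-1)(\ell-1)$, then $\kappa=\rho$, so the greatest product is a square. For $k=\ell+1$ it is the square of the class of the staircase $(\ell-1,\ldots,2,1)$. For example,
\[
\sigma_{(3,2,1)}\cdot\sigma_{(3,2,1)}-\sigma_\lambda\cdot\sigma_\mu
\]
is Schubert positive in $H^*(Gr(4,\C^9),\Z)$ whenever $|\lambda|+|\mu|=12$. The instance $\lambda=(2,1)$, $\mu=(4,3,2)$ appears in \cite[Section 4]{KWW}.

\begin{thebibliography}{99}

\bibitem{DEZ} A.~De Luca, M.~Edson and L.~Q.~Zamboni, \emph{Extremal values of semi-regular continuants and codings of interval exchange transformations}, arXiv:2105.00496.

\bibitem{DP} G.~Dobrovolska and P.~Pylyavskyy, \emph{On products of $\mathfrak{sl}_n$ characters and support containment}, J. Algebra \textbf{316} (2007), 706--714.

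\bibitem{Fici} G.~Fici, \emph{On the structure of bispecial Sturmian words}, arXiv:1311.4904.

\bibitem{Gessel} I.~M.~Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{GR} I.~M.~Gessel and C.~Reutenauer, \emph{Counting permutations with given cycle structure and descent set}, J. Combin. Theory Ser. A \textbf{64} (1993), 189--215.

\bibitem{Haiman} M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993), 569--595.

\bibitem{KWW} R.~C.~King, T.~A.~Welsh and S.~J.~van Willigenburg, \emph{Schur positivity of skew Schur function differences and applications to ribbons and Schubert classes}, J. Algebraic Combin. \textbf{28} (2008), 139--167; arXiv:0706.3253.

\bibitem{LPP} T.~Lam, A.~Postnikov and P.~Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622; arXiv:math/0502446.

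\bibitem{LeNguyen} T.~Le and S.~Nguyen, \emph{Skew hives, skew skeps, skew Schur log-concavity}, arXiv:2608.13544.

\bibitem{MvW} P.~R.~W.~McNamara and S.~van Willigenburg, \emph{Maximal supports and Schur-positivity among connected skew shapes}, European J. Combin. \textbf{33} (2012), 1190--1206; arXiv:1107.4373.

\bibitem{Ramharter} G.~Ramharter, \emph{Extremal values of continuants}, Proc. Amer. Math. Soc. \textbf{89} (1983), 189--201.

\bibitem{RS1} B.~Rhoades and M.~Skandera, \emph{Temperley--Lieb immanants}, Ann. Comb. \textbf{9} (2005), 451--494.

\bibitem{RS2} B.~Rhoades and M.~Skandera, \emph{Kazhdan--Lusztig immanants and products of matrix minors}, J. Algebra \textbf{304} (2006), 793--811.

\bibitem{Speyer} D.~E.~Speyer, \emph{L-log-concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy}, arXiv:2601.05007.

\bibitem{ECII} R.~P.~Stanley, \emph{Enumerative Combinatorics, Volume 2}, Cambridge University Press, 1999.

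\bibitem{TvW} F.~Tom and S.~van Willigenburg, \emph{Necessary conditions for Schur-maximality}, Electron. J. Combin. \textbf{25} (2018), Paper 2.30; arXiv:1711.10000.

\end{thebibliography}
\end{document}
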